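\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\W}{\mathcal W}
\newcommand{\ad}{\operatorname{ad}}

\title[An elementary proof of Chernoff's theorem]
{An elementary proof of Chernoff's theorem\\ on Riemannian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ganguly, Manna and Thangavelu extended Chernoff's criterion for
quasi-analyticity from $\R^n$ to Riemannian symmetric spaces of rank one.
We give a short proof of their theorem which uses no Fourier analysis,
spectral theory or elliptic regularity. An integration by parts reduces it
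to the Denjoy--Carleman theorem on a single geodesic. The same argument
covers both the compact and the noncompact type, in any rank.
\end{abstract}

\maketitle

\section{Introduction and the main results}

A class of smooth functions is called quasi-analytic when none of its nonzero
members vanishes to infinite order at a point. On an interval, the theorem of
Denjoy and Carleman tells us exactly which bounds on the successive
derivatives produce such a class. Bochner and Taylor \cite{BT} took up the
question in several variables, and in 1975 Chernoff found a criterion
involving only the $L^2$ norms of the powers of the Laplacian.

\begin{thm}[Chernoff \cite{C}]\label{euclid}
Suppose that $f\in C^\infty(\R^n)$, that $\Delta^mf\in L^2(\R^n)$ for every
$m\geq0$, and that $\sum_{m\geq1}\|\Delta^mf\|_2^{-1/(2m)}=\infty$. Then $f$
cannot vanish to infinite order at a point unless $f=0$.
\end{thm}

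Here and below, a series of this kind counts as divergent if one of the norms
is zero. Our subject is the analogue of Theorem \ref{euclid} obtained in
\cite{GMT}. Let $G$ be a connected noncompact semisimple Lie group with finite
centre and Iwasawa decomposition $G=KAN$. Let $\Delta_X$ be the
Laplace--Beltrami operator of $X=G/K$, and write $o=eK$. In rank one,
$A=\exp(\R H)$ for a vector $H$, which we regard as a left invariant vector
field on $G$. Functions on $X$ are viewed as right $K$-invariant functions
on $G$.

\begin{thm}[Ganguly--Manna--Thangavelu]\label{noncompact}
Let $X=G/K$ be of noncompact type and of rank one. Suppose that
$f\in C^\infty(X)$, that $\Delta_X^mf\in L^2(X)$ for every $m\geq0$, and that
$\sum_{m\geq1}\|\Delta_X^mf\|_2^{-1/(2m)}=\infty$. If $H^lf$ vanishes on the
coset $eK$ for every $l\geq0$, then $f=0$.
\end{thm}

The vanishing condition, written $H^lf(eK)=0$ in \cite{GMT}, means that
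$H^lf(k)=0$ for all $k\in K$; see Remark \ref{reading}. The companion result
concerns a compact rank one space $S$ with Laplace--Beltrami operator
$\tilde\Delta_S$. It is stated for $\Delta_S=-\tilde\Delta_S+\rho_S^2$, where
$\rho_S$ is a real constant.

\begin{thm}[{cf.\ \cite[Theorem 1.9]{GMT}}]\label{compact}
Let $S$ be a compact symmetric space of rank one, and let $f\in C^\infty(S)$
satisfy $\sum_{m\geq1}\|\Delta_S^mf\|_2^{-1/(2m)}=\infty$. Let $F(\theta,\xi)$
be the expression of $f$ in geodesic polar coordinates about a point. If
$\partial_\theta^lF(0,\xi)=0$ for all $l\geq0$ and all $\xi$, then $f=0$.
\end{thm}

The earlier proofs of such results rest on Fourier analysis. Bhowmik, Pusti
and Ray combined the spherical transform with a theorem of de Jeu on
polynomial approximation, first for functions vanishing on an open set
\cite{BPR1} and then for $K$-biinvariant functions \cite{BPR2}. The proof of
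Theorem \ref{noncompact} in \cite{GMT} expands the Helgason Fourier transform
in spherical harmonics. Using Kostant polynomials and estimates for
$c$-functions, it arrives at a Chernoff theorem for Jacobi operators. Compact
spaces are handled there separately, through their classification.

Sarkar \cite{S} treats the noncompact type in any rank, for $1\leq p\leq2$,
assuming in addition that all right invariant derivatives of $f$ lie in $L^p$.
He uses the Plancherel theorem, irreducibility of the principal series and
de Jeu's theorem. Recently Bhowmik and Pradhan \cite{BP} have proved $L^p$
versions on compact Lie groups and their homogeneous spaces, estimating
derivatives along one-parameter subgroups by means of the Peter--Weyl
expansion.

We shall obtain all three theorems above from the following statement about
one geodesic at a time.

\begin{thm}\label{main}
Let $X$ be a Riemannian symmetric space of compact or noncompact type and of
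any rank, or a Euclidean space, or a circle. Let $L=-\Delta_X+\kappa$, where
$\kappa\geq0$ is a constant. Suppose that $f\in C^\infty(X)$, that
$L^mf\in L^2(X)$ for every $m\geq0$, and that
\begin{equation}\label{carleman}
\sum_{m=1}^\infty\|L^mf\|_2^{-\frac1{2m}}=\infty .
\end{equation}
If $\gamma:\R\to X$ is a geodesic and $f\circ\gamma$ vanishes to infinite order
at $0$, then $f\circ\gamma=0$. In particular, if $f$ vanishes to infinite order
at a point, then $f=0$.
\end{thm}

The idea is as follows. On $G$, the Laplacian of $X$ becomes the Casimir
operator, which commutes with every left invariant derivative. Integration by
parts lets it control one more derivative, up to an error in the directions of
$K$. Since $f$ is $K$-invariant, differentiating in those directions produces
only commutators and does not raise the order. This gives the recursion of
Lemma \ref{key}. Beyond calculus on $G$, the only theorem we then need is that
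of Denjoy and Carleman in one variable, which also underlies the proof in
\cite{GMT}.

The individual devices are not new. Bounding all derivatives by iterates of an
elliptic operator goes back to Nelson \cite{N} and Kotake--Narasimhan
\cite{KN}. Correcting the Casimir operator by that of $K$ is familiar from the
proof of Harish-Chandra's theorem on the analyticity of $K$-finite vectors,
and the smoothing we use is G\aa rding's \cite{Ga}. For related Bernstein
inequalities on noncompact symmetric spaces, see Pesenson \cite{P}. The work
closest to ours is \cite{BP}. It contains, for compact groups, the reduction to
one variable, and it uses the positive case of identity \eqref{energy} below
in each irreducible representation. What we add is that the recursion works
directly on functions, survives the indefiniteness of the Casimir operator,
and loses too little to affect \eqref{carleman}.

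The paper is arranged as follows. Section 2 fixes the notation and verifies
three standard facts. Theorems \ref{main} and \ref{noncompact} are proved in
Section 3, and Theorem \ref{compact} is deduced in Section 4.

\section{Preliminaries on Riemannian symmetric spaces}

\subsection{The Casimir operator}
For the structure recalled here, see \cite[Chapters IV and V]{H}. Write
$X=G/K$ with $G$ connected and unimodular and $K$ compact, and let
$\g=\kk\oplus\p$ be the usual decomposition. There is a nondegenerate
$\operatorname{Ad}(G)$-invariant symmetric form $B$ on $\g$ such that
$\kk\perp\p$ and $B|_{\p}$ is the metric at $o$. On each irreducible factor it
is a multiple of the Killing form. For $\R^n$ and the circle we take $G=X$ and
$K=\{e\}$. The geodesics of $X$ are the curves $t\mapsto g\exp(tY)K$ with
$g\in G$ and $Y\in\p$.

Each $Y\in\g$ acts on $C^\infty(G)$ by
$Yu(g)=\frac{d}{dt}\big|_{t=0}u(g\exp tY)$. Choose $B$-orthogonal bases
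$\{P_i\}$ of $\p$ and $\{Z_j\}$ of $\kk$ with $B(P_i,P_i)=1$ and
$B(Z_j,Z_j)=\varepsilon_j=\pm1$. Let $|\cdot|$ be the Euclidean norm on $\g$
for which together they form an orthonormal basis. By the invariance of $B$,
the Casimir operator
\[
\Omega=\sum_iP_i^2+\sum_j\varepsilon_jZ_j^2
\]
commutes with right translations, and hence with every $Y\in\g$.

If $u$ is right $K$-invariant, then $Z_ju=0$. So $\Omega u(g)$ is the sum of
the second derivatives of $u$ along orthogonal unit speed geodesics through
$gK$, which is $\Delta_Xu(gK)$. We therefore extend $L$ to $C^\infty(G)$ by
setting $L=-\Omega+\kappa$. Haar measure is normalised so that the norms of
$L^2(X)$ and $L^2(G)$ agree.

\subsection{Calculus on $G$}
Let $\W$ be the space of smooth functions on $G$ whose left invariant
derivatives of all orders $l\geq0$ lie in $L^2(G)$. For $u\in\W$ put
$N_0(u)=\|u\|_2$ and
\[
N_l(u)=\sup\{\|Y_1\cdots Y_lu\|_2:\ Y_i\in\g,\ |Y_i|\leq1\}.
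\]
This is finite, by multilinearity.

First, we may integrate by parts:
\begin{equation}\label{parts}
\langle Yu,v\rangle=-\langle u,Yv\rangle,\qquad u,v\in\W,\ Y\in\g.
\end{equation}
Indeed, $w=u\bar v$ and $Yw$ are integrable, and integrating the identity
$w(g\exp Y)-w(g)=\int_0^1Yw(g\exp tY)\,dt$ over $G$ gives $0=\int_GYw$.

Second, with $d=\dim G$, we have the crude Sobolev inequality
\begin{equation}\label{sobolev}
\sup_G|v|\leq C_0\max_{0\leq i\leq d}N_i(v),\qquad v\in\W.
\end{equation}
By left invariance it is enough to bound $v(e)$. In coordinates centred at
$e$, and with a fixed cutoff $\chi$ equal to $1$ at $e$, the value $v(e)$ is
the integral of $\partial_1\cdots\partial_d(\chi v)$ over the negative orthant.
Each $\partial_i$ is a combination of left invariant fields with smooth
coefficients, so the Cauchy--Schwarz inequality gives \eqref{sobolev}.

Third, we can approximate by functions in $\W$.

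\begin{lem}\label{smooth}
Let $f\in C^\infty(X)$ with $L^jf\in L^2(X)$ for all $j\geq0$. There are right
$K$-invariant functions $u_\nu\in\W$ such that
$\|L^ju_\nu\|_2\leq\|L^jf\|_2$ for all $j\geq0$, and $Du_\nu\to Df$ pointwise
for every left invariant differential operator $D$ on $G$.
\end{lem}

\begin{proof}
Take nonnegative $\phi_\nu\in C_c^\infty(G)$ of integral $1$ whose supports
shrink to $e$. By averaging over the compact group $K$, we may assume that they
are invariant under conjugation by $K$. Then
\[
u_\nu(g)=\int_Gf(gh)\phi_\nu(h)\,dh=\int_Gf(h)\phi_\nu(g^{-1}h)\,dh
\]
is right $K$-invariant. Differentiating the second integral gives
$Du_\nu(g)=\int f(gh)\psi(h)\,dh$ for some $\psi\in C_c^\infty(G)$.
Differentiating the first gives
$L^ju_\nu(g)=\int(L^jf)(gh)\phi_\nu(h)\,dh$. Minkowski's inequality now yields
both $u_\nu\in\W$ and the stated bound. Finally, $D_g[f(gh)]$ is continuous in
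$h$ and equals $Df(g)$ at $h=e$, so $Du_\nu(g)\to Df(g)$.
\end{proof}

\section{Chernoff's theorem along geodesics}

We use the Denjoy--Carleman theorem in the following form. It is
\cite[Theorem 1.3.8]{Ho} with $M_m=R_m^m$.

\begin{thm}[Denjoy--Carleman]\label{DC}
Let $0<R_1\leq R_2\leq\cdots$ satisfy $\sum_m1/R_m=\infty$. Let $\Phi$ be smooth
on a compact interval $I$, and suppose that $|\Phi^{(m)}|\leq CR_m^m$ on $I$ for
some constant $C$ and all $m\geq1$. If $\Phi$ vanishes to infinite order at a
point of $I$, then $\Phi=0$ on $I$.
\end{thm}

The required bounds will come from the next lemma. Define $c\geq1$ by
$c^2=1+2\sum_j\|\ad Z_j\|^2$, the operator norms being taken with respect to
$|\cdot|$.

\begin{lem}\label{key}
If $u\in\W$ is right $K$-invariant, then for every $l\geq0$
\[
N_{l+1}(u)^2\leq N_l(Lu)\,N_l(u)+c^2l^2N_l(u)^2 .
\]
\end{lem}

\begin{proof}
Let $Y,Y_1,\dots,Y_l\in\g$ have norm at most $1$, and put $v=Y_1\cdots Y_lu$.
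By \eqref{parts},
\begin{equation}\label{energy}
\langle Lv,v\rangle
=\kappa\|v\|_2^2+\sum_i\|P_iv\|_2^2+\sum_j\varepsilon_j\|Z_jv\|_2^2 .
\end{equation}
Expanding $Y$ in the orthonormal basis and using Cauchy--Schwarz, we get
\[
\|Yv\|_2^2\leq\sum_i\|P_iv\|_2^2+\sum_j\|Z_jv\|_2^2
\leq\langle Lv,v\rangle+2\sum_j\|Z_jv\|_2^2 .
\]
Since $Lv=Y_1\cdots Y_lLu$, the first term on the right is at most
$N_l(Lu)N_l(u)$. Since $Z_ju=0$, we have
\[
Z_jv=\sum_{i=1}^lY_1\cdots Y_{i-1}[Z_j,Y_i]Y_{i+1}\cdots Y_lu,
\]
and so $\|Z_jv\|_2\leq l\,\|\ad Z_j\|\,N_l(u)$. Taking the supremum over
$Y,Y_1,\dots,Y_l$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\|f\|_2=1$. Take $u_\nu$ from Lemma \ref{smooth}, write
$a_m=\|L^mf\|_2$, and set
\[
b_m=a_m^{1/(2m)},\qquad R_m=\max(b_m,\,cm),\qquad m\geq1.
\]

\textit{Step 1: $R_m$ is nondecreasing and $\sum_m1/R_m=\infty$.}
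For $m\geq1$, \eqref{parts} gives
\[
\|L^mu_\nu\|_2^2=\langle L^{m-1}u_\nu,L^{m+1}u_\nu\rangle\leq a_{m-1}a_{m+1},
\]
so $a_m^2\leq a_{m-1}a_{m+1}$ by Fatou's lemma. Hence either $a_m=0$ for all
$m\geq1$, or all $a_m$ are positive and $\log a_m$ is convex with $\log a_0=0$.
In both cases $b_m$ is nondecreasing, and therefore so is $R_m$. If
$\sum1/R_m$ converged, monotonicity would force $m/R_m\to0$. Then $R_m=b_m$ for
all large $m$, contradicting \eqref{carleman}.

\smallskip
\textit{Step 2: bounds for the derivatives.}
Fix $m\geq d$, and write $R=R_m$ and $u=u_\nu$. We claim that
\begin{equation}\label{induction}
N_l(L^ju)\leq2^lR^{\,l+2j}\qquad\text{whenever } l,j\geq0,\ l+j\leq m .
\end{equation}
For $l=0$ this holds because $a_0=1$ and $a_j=b_j^{2j}\leq R^{2j}$ for
$1\leq j\leq m$. Assume it for some $l$, and let $l+1+j\leq m$. Since
$cl\leq R$, Lemma \ref{key} applied to $L^ju$ gives
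\[
N_{l+1}(L^ju)^2\leq2^lR^{\,l+2j+2}\cdot2^lR^{\,l+2j}+R^2\big(2^lR^{\,l+2j}\big)^2
\leq\big(2^{l+1}R^{\,l+1+2j}\big)^2 .
\]
This proves \eqref{induction}. In particular $N_l(u)\leq(2R)^m$ for all
$l\leq m$. We apply \eqref{sobolev} to $Y^{m-d}u$ and let $\nu\to\infty$ to
obtain
\begin{equation}\label{pointwise}
\sup_G|Y^{m-d}f|\leq C_0(2R_m)^m,\qquad m\geq d,\ |Y|\leq1 .
\end{equation}

\smallskip
\textit{Step 3: restriction to the geodesic.}
After rescaling its parameter, $\gamma(t)=g\exp(tY)K$ with $|Y|\leq1$. The
function $\varphi=f\circ\gamma$ satisfies $\varphi^{(l)}(t)=Y^lf(g\exp tY)$.
To absorb the shift by $d$ in \eqref{pointwise}, consider
\[
\Phi(t)=\int_0^t\frac{(t-s)^{d-1}}{(d-1)!}\,\varphi(s)\,ds .
\]
Then $\Phi^{(d)}=\varphi$, the function $\Phi$ vanishes to infinite order at
$0$, and $|\Phi^{(m)}|\leq C_0(2R_m)^m$ for $m\geq d$. On any interval $[-T,T]$
the same bound holds for $1\leq m<d$ once the constant is enlarged. By Step 1,
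Theorem \ref{DC} applies with the sequence $2R_m$. Thus $\Phi=0$ on $\R$, and
so $\varphi=0$.

The last assertion of the theorem follows, since any two points of $X$ are
joined by a geodesic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noncompact}]
For $k\in K$, the curve $\gamma_k(t)=k\exp(tH)K$ is a geodesic, and
$(f\circ\gamma_k)^{(l)}(0)=H^lf(k)=0$ for all $l\geq0$. Theorem \ref{main} with
$\kappa=0$ shows that $f$ vanishes on each $\gamma_k$. These geodesics cover
$X$, because $G=KAK$.
\end{proof}

\begin{rem}\label{reading}
The function $H^lf$ need not be right $K$-invariant. Its vanishing at every
$k\in K$ is the hypothesis used in Step 3 of the proof in \cite{GMT}, and it is
also how \cite{S} reads that theorem. If one assumes only $H^lf(e)=0$ for all
$l$, then Theorem \ref{main} shows that $f$ vanishes on the geodesic
$A\cdot o$, but $f$ need not be zero.

For example, on the hyperbolic plane let $h\in C_c^\infty(X)$ be nonzero and
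odd under the reflection in $A\cdot o$. Then $f=e^{\Delta_X}h$ is smooth,
nonzero and odd, so it vanishes on $A\cdot o$. It satisfies \eqref{carleman}
because $\|\Delta_X^mf\|_2\leq m^m\|h\|_2$.
\end{rem}

\section{Compact symmetric spaces}

Fix a point $o\in S$. Up to a constant rescaling of $\theta$, the polar form of
$f$ is $F(\theta,\xi)=f(\operatorname{Exp}_o\theta\xi)$, where $\xi$ runs over
the unit sphere of $T_oS$. On a round sphere this is
$f(\cos\theta,\xi\sin\theta)$. We do not need the classification of rank one
spaces.

\begin{proof}[Proof of Theorem \ref{compact}]
As $S$ is compact, every $\Delta_S^mf$ lies in $L^2(S)$. By hypothesis, the
restriction of $f$ to each geodesic through $o$ vanishes to infinite order at
$o$. Theorem \ref{main} with $\kappa=\rho_S^2$ shows that $f$ vanishes on all
these geodesics, and they cover $S$.
\end{proof}

\begin{rem}
For spheres and real projective spaces, our $F$ is the function used in
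\cite{GMT}. For the complex, quaternionic and Cayley projective spaces,
Section 4.4 of the March 2021 preprint of \cite{GMT} instead defines $F$
through a linear map $E$ into functions on a ball in $\R^{q+1}$, with
$q=2,4,8$ respectively. That $F$ does not determine $f$.

Indeed, $E$ sends the first nonconstant eigenspace of $S$ into a space of
dimension $q+1$. The differentials at $o$ of the real functions in this
eigenspace form a nonzero $K$-invariant subspace of $T_o^*S$, hence all of it.
So the eigenspace has dimension at least $\dim S\geq2q>q+1$, and $E$
annihilates a nonzero eigenfunction, which of course satisfies
\eqref{carleman}. This is why Theorem \ref{compact} is stated in geodesic polar
coordinates, which do identify functions on $S$ with functions of
$(\theta,\xi)$. With them the theorem holds for every compact rank one space.
\end{rem}

\end{document}
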